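\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Long resonators and simple zeros]{On Bondarenko and Seip's resonators and the simple zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strongest known Omega theorems for the Riemann zeta-function and its argument come from the long resonators of Bondarenko and Seip, which may concentrate on sets of polynomially small density. Assuming the Riemann Hypothesis, we show that Montgomery's theorem on simple zeros persists on such sets. We deduce that $|\zeta'(\rho)|$ takes large values, and small nonzero values, of Bondarenko--Seip size. We also show that on these sets $\log|\zeta(\frac12+it)|$, $S(t)$, and the truncated integral of Balazard, Saias, and Yor almost always save a power of $\log t$ over the known upper bounds.
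\end{abstract}

\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for the nontrivial zeros of the Riemann zeta-function, and put
\[
S(t)=\frac1\pi\arg\zeta(\tfrac12+it),\qquad I(t)=\int_{-t}^t\frac{\log|\zeta(\frac12+iu)|}{\frac14+u^2}\,du .
\]
By a theorem of Balazard, Saias, and Yor \cite{BSY}, $I(t)$ tends to zero if and only if the Riemann Hypothesis (RH) holds. A basic problem is to find the true size of the three functions
\[
\log|\zeta(\tfrac12+it)|,\qquad |S(t)|,\qquad t^2|I(t)|.
\]
On RH, each is at most $(\log t)^{1+o(1)}$, and each is at least $(\log t)^{1/2-o(1)}$ for arbitrarily large $t$. For the first two functions these bounds go back to Littlewood (see \cite[Chapter XIV]{T}) and Montgomery \cite{M2}. For the third they are due to Bui, Lester, and Milinovich \cite{BLM}. The conjectures of Farmer, Gonek, and Hughes \cite{FGH} point to the exponent $1/2$.

Building on work of Soundararajan \cite{S1} and Aistleitner \cite{A}, Bondarenko and Seip \cite{BS1,BS2} found values of $\log|\zeta(\frac12+it)|$ and, on RH, of $|S(t)|$ with $t\le T$ of order
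\[
\mathcal V=\mathcal V(T)=\sqrt{\frac{\log T\,\log\log\log T}{\log\log T}} .
\]
See \cite{BT,CM,Z} for refinements. Their resonator has at most $T^\kappa$ terms for some $\kappa<1$, but it is longer than any fixed power of $T$. Its mean values are therefore bounded by positivity instead of being evaluated, and this gives little information about individual zeros near the points that it detects. All of those zeros could be multiple without affecting the proportion of simple zeros up to height $T$.

This matters for the extreme values of $\zeta'(\rho)$. Using a short resonator, Ng \cite{N} showed on RH that $\pm\log|\zeta'(\rho)|\gg\sqrt{\log\gamma/\log\log\gamma}$ infinitely often. His large values also require a zero-free region for Dirichlet $L$-functions. (See \cite{P} for recent work on the values of $\zeta(s)$ near its zeros.) We obtain the order of magnitude of Bondarenko and Seip in both directions, and at simple zeros.

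\begin{theorem}\label{th1}
Assume RH and fix $\kappa>0$. There is a constant $c=c(\kappa)>0$ such that, for all large $T$, each of the inequalities
\[
|\zeta'(\rho)|\ge\exp\big(c\,\mathcal V(T)\big)\qquad\text{and}\qquad 0<|\zeta'(\rho)|\le\exp\big(-c\,\mathcal V(T)\big)
\]
holds for at least $T^{1-\kappa}$ zeros with $0<\gamma\le T$. These zeros can be taken at distance at least $(\log T)^{-2}$ from all other zeros.
\end{theorem}

The proof rests on upper bounds that hold for a general class of weights. Let $\Phi(t)=e^{-t^2/2}$. We call a probability measure $\mu$ on $\mathbb R$ \emph{$\kappa$-sparse} (at height $T$) if
\begin{equation}\label{sparse}
d\mu(t)=W(t)\,\Phi\Big(\frac tT\Big)\frac{dt}T,\qquad W(t)=\int_{\mathbb R}e^{i\lambda t}\,d\nu(\lambda)\ge0,
\end{equation}
where $\nu$ is a complex measure of total variation $\|\nu\|\le T^\kappa$. For instance, let $R(t)=\sum r(m)m^{-it}$ have at most $T^\kappa$ terms, positive coefficients, and any length. After normalization, $|R(t)|^2\Phi(t/T)\,dt$ is $\kappa$-sparse, because
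\begin{equation}\label{resonator}
\int_{\mathbb R}|R(t)|^2\,\Phi\Big(\frac tT\Big)\frac{dt}T\ge\sum r(m)^2\ge T^{-\kappa}\Big(\sum r(m)\Big)^2 .
\end{equation}
Theorem \ref{simple} below extends Montgomery's theorem \cite{M1} that two thirds of the zeros are simple to every $\kappa$-sparse measure, with a loss of $O(\kappa)$ in the proportion. The same method gives the following result on our three functions.

\begin{theorem}\label{th2}
Assume RH. Fix $0<\kappa<\frac12$ and $\frac1{2-2\kappa}<\theta<1$. There is a constant $c=c(\kappa,\theta)>0$ such that, for all large $T$ and every $\kappa$-sparse measure $\mu$,
\[
\mu\Big\{t:\ \max\big(\log|\zeta(\tfrac12+it)|,\ |S(t)|,\ t^2|I(t)|\big)\ge V\Big\}\le\exp(-cV\log V)
\]
whenever $(\log T)^\theta\le V\le\log T/\log\log T$.
\end{theorem}

As $\kappa$ decreases from $1/2$ to $0$, the exponent $1/(2-2\kappa)$ moves from Littlewood's $1$ to the conjectured $1/2$. For Lebesgue measure on $[T,2T]$, a bound of this shape for $\log|\zeta(\frac12+it)|$ is due to Soundararajan \cite{S2}. Transferring it to $\mu$ directly costs a factor $T^\kappa$, which makes it trivial unless $V\gg\log T/\log\log T$. We stress that Theorem \ref{th2} is not a pointwise estimate. The maximal orders of the three functions remain open, and we do not improve the known bounds for them.

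The main new tool is Lemma \ref{rosenthal}, an analogue for sparse measures of Rosenthal's inequality \cite{R}. Its point is that the factor $T^\kappa$ multiplies only the largest coefficient of a sum over primes, and not its variance. In the last section we apply Theorem \ref{th2} to the moments of $\zeta(s)$ over sumsets.

A formally verified proof of RH has recently been released by Alp\"oge, with Claude; see the account of Banks \cite{B}. Granting that result, all of our theorems are unconditional. We use nothing from its proof.

\section{Some lemmas}

Throughout, $T$ is large, $L=\log T$, and $p$ denotes a prime. Sums over zeros are taken with multiplicity. We write $\widehat f(\xi)=\int f(v)e^{-i\xi v}\,dv$ and $\|F\|_q=(\int|F|^q\,d\mu)^{1/q}$, and we set
\[
\mathcal T=\{t:\ \sqrt T\le|t|\le TL\}.
\]
A $\kappa$-sparse measure satisfies
\begin{equation}\label{density}
d\mu(t)\le T^{\kappa-1}\Phi(t/T)\,dt,\qquad\text{and hence}\qquad\mu(\mathbb R\setminus\mathcal T)\ll T^{\kappa-1/2}.
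\end{equation}
The first four lemmas do not depend on RH.

\begin{lemma}\label{window}
If $\mu$ is $\kappa$-sparse and $F(t)=\sum_\xi b_\xi e^{-i\xi t}$ is a finite sum, then
\[
\Big|\int F\,d\mu\Big|\le9\,T^\kappa\,\sup_{u}\sum_{u\le\xi<u+1/T}|b_\xi| .
\]
\end{lemma}

\begin{proof}
By \eqref{sparse}, the integral equals $\sqrt{2\pi}\int\sum_\xi b_\xi\,\Phi(T(\xi-\lambda))\,d\nu(\lambda)$. For each $\lambda$, group the $\xi$ according to the integer part of $T(\xi-\lambda)$, and use $2\sqrt{2\pi}\sum_{n\ge0}\Phi(n)<9$.
\end{proof}

Lemma \ref{window} is wasteful for a power of a real sum over primes, since the terms containing both $p^{it}$ and $p^{-it}$ pile up on few frequencies. We avoid these terms by passing to an elementary symmetric function. Related inequalities have been used in the study of limited independence; see \cite{GY}.

\begin{lemma}\label{symmetric}
Let $j\ge2$ be even, and let $x_1,\dots,x_n$ be real numbers with $\sum x_i^2\le1$ and $|x_i|\le(2j)^{-1/2}$. If $X$ is their sum and $e_m$ is their $m$th elementary symmetric function, then
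\[
X^j\le2^j\,j!\,e_j+(60\sqrt j\,)^j .
\]
\end{lemma}

\begin{proof}
As $j$ is even, we may assume that $X\ge0$. Suppose first that $X\ge\sqrt{8j}$. We claim that $me_m\ge\frac12Xe_{m-1}$ for $1\le m\le j$, where $e_0=1$. This is clear for $m=1$. If it holds for all indices below $m$, then $0<e_{m-r}\le(2j/X)^{r-1}e_{m-1}$ for $1\le r\le m$. The power sums $s_r=\sum x_i^r$ satisfy $|s_r|\le(2j)^{-(r-2)/2}$ for $r\ge2$. Newton's identity therefore gives
\[
|me_m-Xe_{m-1}|\le\sum_{r=2}^m|s_r|\,e_{m-r}\le\frac{2j}X\,e_{m-1}\sum_{r\ge2}\Big(\frac{\sqrt{2j}}X\Big)^{r-2}\le\frac X2\,e_{m-1}.
\]
This proves the claim, and so $X^j\le2^jj!\,e_j$.

Now suppose that $X<\sqrt{8j}$. For complex $z$ we have $|1+zx_i|^2\le\exp(2x_i\Re z+|z|^2x_i^2)$. Cauchy's inequality for $\prod(1+zx_i)$ on the circle $|z|=\sqrt j$ yields
\[
|e_j|\le j^{-j/2}\exp\big(X\sqrt j+j/2\big)\le(28/\sqrt j\,)^j .
\]
Hence $X^j-2^jj!\,e_j\le(3\sqrt j\,)^j+(56\sqrt j\,)^j$, which suffices.
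\end{proof}

\begin{lemma}\label{rosenthal}
Let $\mu$ be $\kappa$-sparse and let $j\ge2$ be even. For any complex numbers $a_p$ indexed by the primes $p\le T^{1/j}$, we have
\[
\Big\|\sum_{p}a_pp^{-it}\Big\|_j\ll\sqrt j\,\Big(\sum_p|a_p|^2\Big)^{1/2}+j\,T^{\kappa/j}\max_p|a_p|,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
It is enough to treat the real part $X(t)$ of the sum. Put $a=\max|a_p|$, and scale so that $(\sum|a_p|^2)^{1/2}+a\sqrt{2j}=1$. For every $t$, Lemma \ref{symmetric} applies to the numbers $\Re(a_pp^{-it})$. Their $j$th elementary symmetric function has the form
\[
e_j(t)=\sum_{m,n}c(m,n)\Big(\frac mn\Big)^{-it},\qquad|c(m,n)|\le(a/2)^j,
\]
where $mn$ is a product of $j$ distinct primes, and $mn\le T$. Distinct pairs $(m,n)$ and $(m',n')$ give distinct integers $mn'$ and $m'n$, the smaller of which is at most $T$. Thus the frequencies $\log(m/n)$ are more than $1/(2T)$ apart, and Lemma \ref{window} gives $|\int e_j\,d\mu|\le18\,T^\kappa(a/2)^j$. Consequently
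\[
\int X^j\,d\mu\le18\,T^\kappa(ja)^j+(60\sqrt j\,)^j .
\]
We finish by taking $j$th roots and undoing the scaling.
\end{proof}

\begin{lemma}\label{primes}
Fix $0<\kappa<\frac12$ and $0<\alpha<\frac12-\kappa$, and let $\mu$ be $\kappa$-sparse. Suppose that $|b_p|\le1$, that $L\le y\le X\le\exp(L^{9/10})$, and that $2\le q\le L/(2\log X)$. Then
\begin{equation}\label{primes1}
\Big\|\sum_{y<p\le X}\frac{b_p}{p^{1/2+it}}\Big\|_q\ll_{\kappa,\alpha}\sqrt{\frac L{\log y}}+Ly^{-\alpha}.
\end{equation}
If $\kappa\le\frac1{10}$, then we also have, with an absolute implied constant,
\begin{equation}\label{primes2}
\Big\|\sum_{p\le X}\frac{b_p\log p}{p^{1/2+it}}\Big\|_2\ll\sqrt{L\log X}+L^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\eta\le\frac12$ with $\kappa(1+2\eta)\le\frac12-\alpha$. Split $(y,X]$ into blocks $(z,z^{1+\eta}]$, where $\log z=(1+\eta)^i\log y$ for $i=0,1,\dots$ and the last block is cut off at $X$. For a given block, let $j$ be the largest even integer with $z^{(1+\eta)j}\le T$. Since $L/\log z\ge L^{1/10}$, we have
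\[
q\le\frac L{(1+2\eta)\log z}\le j\le\frac L{\log z},\qquad T^{\kappa/j}\le z^{1/2-\alpha}.
\]
The sum of $1/p$ over the block is $O(1)$. By Lemma \ref{rosenthal}, the block contributes
\[
\ll\sqrt{\frac L{\log z}}+\frac{Lz^{-\alpha}}{\log z}
\]
to the norm in \eqref{primes1}. Summing over the blocks proves \eqref{primes1}.

For \eqref{primes2} we may take $\kappa=\frac1{10}$, $\alpha=\frac13$, and $y=L$. The bound for each block is multiplied by $2\log z$, and the primes $p\le L$ contribute $O(\sqrt L)$.
\end{proof}

We next recall Selberg's approximation to $\log\zeta(s)$. Given $x\ge4$, let
\[
\delta=\frac1{\log x},\qquad\sigma_1=\frac12+\delta,\qquad\Lambda_x(n)=\Lambda(n)\min\Big(1,\frac{\log(x^2/n)}{\log x}\Big)\quad(n\le x^2),
\]
and
\[
B(t)=\delta\log|t|+\delta\,\Big|\sum_{n\le x^2}\frac{\Lambda_x(n)}{n^{\sigma_1+it}}\Big| .
\]

\begin{lemma}\label{selberg}
Assume RH, and suppose that $|t|\ge3$ and $4\le x\le t^2$. Then
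\begin{equation}\label{sel1}
\sum_\gamma\frac{\delta^2}{\delta^2+(t-\gamma)^2}\ll B(t),\qquad\frac{\zeta'}\zeta(\sigma_1+it)\ll\frac{B(t)}\delta,
\end{equation}
and
\begin{equation}\label{sel2}
\log\zeta(\sigma+it)=\sum_{p\le x^2}\frac{\Lambda_x(p)}{p^{\sigma+it}\log p}+O\big(B(t)+\log\log x\big)\qquad(\sigma\ge\sigma_1).
\end{equation}
If $t$ is not the ordinate of a zero and $\frac12\le\sigma\le\sigma_1$, then
\begin{equation}\label{sel3}
\begin{split}
\arg\zeta(\sigma+it)&=\arg\zeta(\sigma_1+it)+O(B(t)),\\
\log|\zeta(\sigma+it)|&\le\log|\zeta(\sigma_1+it)|+O(B(t)).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{sel1} and the formula
\[
\frac{\zeta'}\zeta(\sigma+it)=-\sum_{n\le x^2}\frac{\Lambda_x(n)}{n^{\sigma+it}}+O\Big(x^{1/2-\sigma}\frac{B(t)}\delta\Big)\qquad(\sigma\ge\sigma_1)
\]
are proved in \cite[\S14.21]{T}. The formula contains the second bound in \eqref{sel1}. Integrating it, and estimating the higher prime powers trivially, gives \eqref{sel2}. For \eqref{sel3} we use
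\begin{equation}\label{partial}
\frac{\zeta'}\zeta(s)=\sum_\rho\Big(\frac1{s-\rho}+\frac1\rho\Big)+O(\log|s|)\qquad(\tfrac12\le\Re s\le2,\ |\Im s|\ge2).
\end{equation}
The real part is at least $-O(\log|s|)$, which gives the inequality for the modulus. For the argument, we integrate the imaginary part of $\frac{\zeta'}\zeta(\frac12+v+it)-\frac{\zeta'}\zeta(\sigma_1+it)$ in $v$ and apply \eqref{sel1}. A zero with $|t-\gamma|=w$ contributes at most
\[
\int_0^\delta\frac{w\,\delta^2\,dv}{(v^2+w^2)(\delta^2+w^2)}\le\frac\pi2\,\frac{\delta^2}{\delta^2+w^2}.\qedhere
\]
\end{proof}

Call a zero \emph{isolated} if it is simple and no other zero lies within $L^{-2}$ of it. The remaining two lemmas are used to prove Theorem \ref{th1}. In both of them we take
\begin{equation}\label{choice}
x=\exp(L^{2/3}),\qquad\delta=L^{-2/3},\qquad D(t)=\Re\sum_{p\le L^2}p^{-\sigma_1-it}.
\end{equation}

\begin{lemma}\label{derivative}
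Assume RH. If $t\in\mathcal T$ and $\rho_0=\frac12+i\gamma_0$ is an isolated zero with $|\gamma_0-t|\le\delta$, then
\[
\log|\zeta'(\rho_0)|=D(t)+O\bigg(\Big|\sum_{L^2<p\le x^2}\frac{\Lambda_x(p)}{p^{\sigma_1+it}\log p}\Big|+B(t)\log L\bigg).
\]
\end{lemma}

\begin{proof}
For $|t'-t|\le\delta$ we have $\delta^2+(t'-\gamma)^2\asymp\delta^2+(t-\gamma)^2$. Subtracting \eqref{partial} at $\sigma_1+it$ from \eqref{partial} at $\sigma_1+it'$ and using \eqref{sel1}, we get $\frac{\zeta'}\zeta(\sigma_1+it')\ll B(t)/\delta$. Therefore
\[
\log|\zeta(\sigma_1+i\gamma_0)|=\log|\zeta(\sigma_1+it)|+O(B(t)).
\]
Next we integrate the logarithmic derivative of $\zeta(s)/(s-\rho_0)$ from $\rho_0$ to $\sigma_1+i\gamma_0$. By \eqref{partial},
\[
\log|\zeta(\sigma_1+i\gamma_0)|-\log|\zeta'(\rho_0)|=\log\delta+\frac12\sum_{\gamma\ne\gamma_0}\log\Big(1+\frac{\delta^2}{(\gamma-\gamma_0)^2}\Big)+O(\delta L).
\]
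Since $\rho_0$ is isolated, each summand is $\ll\delta^2(\log L)/(\delta^2+(t-\gamma)^2)$. Also $B(t)\gg\delta L\ge1$, so the right-hand side is $O(B(t)\log L)$ by \eqref{sel1}. It remains to apply \eqref{sel2} with $\sigma=\sigma_1$.
\end{proof}

\begin{lemma}\label{measure}
Fix $0<\kappa\le\frac1{10}$. There is a constant $c_1=c_1(\kappa)>0$ such that, for either choice of sign, some $\kappa$-sparse measure $\mu$ satisfies
\[
\mu\{t:\ \pm D(t)\ge c_1\mathcal V\}=1-o(1).
\]
\end{lemma}

\begin{proof}
We start from the resonator of Bondarenko and Seip. Lemmas 3, 5, and 7 of \cite{BS2}, with $N=[T^{\kappa/2}]$, provide a Dirichlet polynomial $R(t)$ with at most $T^{\kappa/2}$ terms and positive coefficients, and a set $\mathcal P$ of primes with $\log p=(1+o(1))\log L$, such that
\begin{equation}\label{BS}
\int_{\mathbb R}\sum_{p\in\mathcal P}p^{-1/2-it}\,|R(t)|^2\,\Phi\Big(\frac tT\Big)dt\ge c_0\mathcal V\int_{\mathbb R}|R(t)|^2\,\Phi\Big(\frac tT\Big)dt,
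\end{equation}
where $c_0=c_0(\kappa)>0$. Let $W_0(t)=\sum_\lambda w_\lambda e^{i\lambda t}$ be the multiple of $|R(t)|^2$ for which \eqref{sparse} is a probability measure. Then $w_\lambda\ge0$, and $\sum w_\lambda\le T^{\kappa/2}$ by \eqref{resonator}. The function
\[
m(\xi)=\int_{\mathbb R}e^{-i\xi t}\,W_0(t)\,\Phi\Big(\frac tT\Big)\frac{dt}T=\sqrt{2\pi}\sum_\lambda w_\lambda\Phi\big(T(\xi-\lambda)\big)
\]
satisfies $0\le m(\xi)\le m(0)=1$. By \eqref{BS}, $\sum_{p\in\mathcal P}m(\log p)/\sqrt p\ge c_0\mathcal V$.

We select the sign with a kernel of the kind used in \cite{M2,CM}. Let $b=\frac12\log L$ and $\tau(\xi)=\max(0,1-|\xi|/b)$, and define
\[
k(v)=\frac{2\sin^2(bv/2)}{\pi bv^2}\,(1\pm\cos2bv),\qquad\widehat k(\xi)=\tau(\xi)\pm\tfrac12\tau(\xi-2b)\pm\tfrac12\tau(\xi+2b).
\]
The convolution $W_1(t)=(W_0*k)(t)=\sum w_\lambda\widehat k(\lambda)e^{i\lambda t}$ is nonnegative. Since $|\widehat k(\xi)-\widehat k(\lambda)|\le|\xi-\lambda|$, we have
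\[
\int_{\mathbb R}e^{-i\xi t}\,W_1(t)\,\Phi\Big(\frac tT\Big)\frac{dt}T=\widehat k(\xi)\,m(\xi)+O(T^{\kappa-1}).
\]
In particular $W_1(t)\Phi(t/T)\,dt/T$ has mass $1+O(T^{\kappa-1})$. Let $\mu_1$ be its normalization. We have $\pm\widehat k(\log p)\ge0$ for $p>\sqrt L$, and $\pm\widehat k(\log p)\,p^{-\delta}=\frac12+o(1)$ for $p\in\mathcal P$. Hence
\[
\pm\int D\,d\mu_1\ge\big(\tfrac12-o(1)\big)c_0\mathcal V-O(L^{1/4})\ge2c_1\mathcal V,\qquad c_1=c_0/6 .
\]

Finally, put $s=L^{-1/4}$ and let $\mu$ be the probability measure $Z^{-1}e^{\pm sD(t)}d\mu_1(t)$. Jensen's inequality gives $Z\ge\exp(2c_1s\mathcal V)\ge1$, so
\[
\mu\{t:\ \pm D(t)<c_1\mathcal V\}\le\exp(-c_1s\mathcal V)=o(1).
\]
The absolute values of the coefficients of the trigonometric polynomial $D$ sum to at most $L$, and $|\widehat k|\le1$. Expanding the exponential, we see that $\mu$ has the form \eqref{sparse} with $\|\nu\|\le2T^{\kappa/2}\exp(L^{3/4})\le T^\kappa$.
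\end{proof}

\section{Proof of Theorem \ref{th1}}

By Lemmas \ref{derivative} and \ref{measure}, what we still need is an isolated zero close to $t$, for a set of $t$ whose $\mu$-measure is bounded below. Let $N^*(t,h)$ be the number of isolated zeros with $|\gamma-t|\le h$. An interval of length $2h$ at height $T$ contains about $hL/\pi$ zeros on average.

\begin{theorem}\label{simple}
Assume RH. There is an absolute constant $C$ with the following property. If $0<\kappa\le\frac1{10}$, if $T$ is large in terms of $\kappa$, and if $\mu$ is $\kappa$-sparse, then
\[
\int_{\mathcal T}N^*(t,h)\,d\mu(t)\ge\Big(\frac23-C\kappa\Big)\frac{hL}\pi\qquad(L^{-2/3}\le h\le1).
\]
\end{theorem}

\begin{proof}
We localize Montgomery's pair correlation argument \cite{M1}. All implied constants in this proof are absolute, and terms $o(1)$ will be absorbed into $O(\kappa)$.

Fix an even Schwartz function $g\ge0$ such that $\int g^2=1$ and $\widehat g$ is supported in $[-1,1]$. Put $\Delta=L^{3/4}$, $U=(1-2\kappa)L$, and $g_\gamma=g(\Delta(\gamma-t))$, and define
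\[
M_1(t)=\sum_\gamma g_\gamma^2,\qquad M_2(t)=\sum_{\gamma,\gamma'}g_\gamma g_{\gamma'}\bigg(\frac{\sin\frac12U(\gamma-\gamma')}{\frac12U(\gamma-\gamma')}\bigg)^2 .
\]
Let $M^*(t)$ be the part of $M_1(t)$ that comes from isolated zeros. In $M_2(t)$, the sum over $\gamma'$ is always at least $g_\gamma$. If $\gamma$ is not isolated, then that sum has a second term with $|\gamma'-\gamma|\le L^{-2}$, and so it is at least $2g_\gamma-O(L^{-5/4})$. For $t\in\mathcal T$ we have $\sum g_\gamma\ll L$, and therefore
\begin{equation}\label{Mstar}
M^*(t)\ge2M_1(t)-M_2(t)-O(1).
\end{equation}
Moreover,
\begin{equation}\label{M2}
M_2(t)=\frac1{U(2\pi\Delta)^2}\int_{-U}^U\Big(1-\frac{|u|}U\Big)|Y(t,u)|^2\,du,\qquad Y(t,u)=2\pi\Delta\sum_\gamma g_\gamma e^{iu(\gamma-t)}.
\end{equation}

If $\widehat f$ is smooth and compactly supported, the explicit formula (see \cite[Lemma 1]{GG}) reads
\begin{align*}
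\sum_\gamma f(\gamma)={}&f(\tfrac i2)+f(-\tfrac i2)+\frac1{2\pi}\int_{\mathbb R}f(r)\Big(\Re\frac{\Gamma'}\Gamma\big(\tfrac14+\tfrac{ir}2\big)-\log\pi\Big)dr\\
&-\frac1{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\widehat f(\log n)+\widehat f(-\log n)\big).
\end{align*}
We apply it to $f(r)=g(\Delta(r-t))e^{iu(r-t)}$ with $t\in\mathcal T$ and $|u|\le L$. Here $f(\pm\frac i2)\ll e^{(L+\Delta)/2}t^{-2}$ is negligible. By Stirling's formula, and Mertens' theorem for the higher prime powers,
\begin{equation}\label{explicit}
Y(t,u)=\widehat g\Big(\frac u\Delta\Big)\log\frac{|t|}{2\pi}-Q_u(t)-\overline{Q_{-u}(t)}+O(\Delta),
\end{equation}
where
\[
Q_u(t)=\sum_pa_pp^{-it},\qquad a_p=\frac{\log p}{\sqrt p}\,\widehat g\Big(\frac{\log p-u}\Delta\Big).
\]

We now estimate $\|Q_u\|_2$ in three ranges. For $u\le4\Delta$, the bound \eqref{primes2} gives $\|Q_u\|_2^2\ll L\Delta$. For $4\Delta\le u\le L$, Mertens' theorem and the identity $\int\widehat g^{\,2}=2\pi$ give
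\begin{equation}\label{coefficients}
\sum_p|a_p|^2=2\pi\Delta u+O(L),\qquad\max_p|a_p|\ll Le^{(\Delta-u)/2}.
\end{equation}
If $4\Delta\le u\le2\kappa L$, we use Lemma \ref{rosenthal} with the largest even $j\le L/(u+\Delta)$. Then $j\ge L/(2u+2\Delta)$, so $T^{\kappa/j}\le e^{u/4}$. Since $\max|a_p|\ll Le^{-3u/8}$, we obtain
\[
\|Q_u\|_2\le\|Q_u\|_j\ll\sqrt{j\Delta u}+L^2e^{-u/8}\ll\sqrt{L\Delta}.
\]
If $2\kappa L\le u\le U$, we expand $|Q_u|^2$. The frequencies $\log(p/p')$ with $p\ne p'$ are distinct and at least $e^{-2u-2\Delta}$ apart. By Lemma \ref{window} and \eqref{coefficients}, these terms contribute
\[
\ll T^\kappa\Big(1+\frac{e^{2u+2\Delta}}T\Big)L^2e^{\Delta-u}\ll L^2e^{3\Delta}T^{-\kappa}\ll1 .
\]
Thus $\|Q_u\|_2^2=2\pi\Delta u+O(L)$ in this range.

Inserting these estimates into \eqref{explicit}, and noting that $Q_{-u}=0$ for $u\ge\Delta$, we find that
\[
\int_{\mathcal T}|Y(t,u)|^2\,d\mu\le
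\begin{cases}
L^2\,\widehat g(u/\Delta)^2+o(L^2),&|u|\le\Delta,\\
O(L\Delta),&\Delta<|u|\le2\kappa L,\\
2\pi\Delta|u|+o(L\Delta),&2\kappa L<|u|\le U.
\end{cases}
\]
It follows from \eqref{M2} that
\[
\int_{\mathcal T}M_2\,d\mu\le\frac1{2\pi\Delta}\Big(\frac{L^2}U+\frac U3+O(\kappa L)\Big)=\Big(\frac43+O(\kappa)\Big)\frac L{2\pi\Delta}.
\]
For $M_1$ we use \eqref{explicit} with $u=0$ and with $g^2$ in place of $g$. The sum over primes has norm $O(\sqrt{L\Delta})=o(L)$ by \eqref{primes2}. By \eqref{density}, the set $|t|\le T^{1-2\kappa}$ has $\mu$-measure $o(1)$. Hence
\[
\int_{\mathcal T}M_1\,d\mu\ge\big(1-O(\kappa)\big)\frac L{2\pi\Delta}.
\]
Replacing $t$ by $t+v$ with $|v|\le1$ multiplies $a_p$ by $p^{-iv}$ and affects none of these estimates. So \eqref{Mstar} gives, uniformly for $|v|\le1$,
\begin{equation}\label{shifted}
\int_{\mathcal T}M^*(t+v)\,d\mu(t)\ge\Big(\frac23-O(\kappa)\Big)\frac L{2\pi\Delta}.
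\end{equation}

To remove the smoothing, let $h'=h-L^{-7/10}\sim h$. Each zero receives weight at most $\int g^2=1$ in $\Delta\int_{-h'}^{h'}M^*(t+v)\,dv$. The zeros with $|\gamma-t|>h$ contribute $O(1)$ in total, since $g$ decays rapidly and $\Delta L^{-7/10}=L^{1/20}$. Thus
\[
N^*(t,h)\ge\Delta\int_{-h'}^{h'}M^*(t+v)\,dv-O(1)\qquad(t\in\mathcal T),
\]
and \eqref{shifted} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume that $\kappa\le\frac1{10}$ and $C\kappa\le\frac16$. Fix a sign, take $x$ and $\delta$ as in \eqref{choice}, and let $\mu$ be the measure from Lemma \ref{measure}. By \eqref{primes2},
\begin{equation}\label{Bbound}
\int_{\mathcal T}B(t)^2\,d\mu\ll(\delta L)^2=L^{2/3}.
\end{equation}
We have $N^*(t,\delta)\ll B(t)$ by \eqref{sel1}, while $\int_{\mathcal T}N^*(t,\delta)\,d\mu\gg\delta L$ by Theorem \ref{simple}. The Cauchy--Schwarz inequality now shows that
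\[
\mu\{t\in\mathcal T:\ N^*(t,\delta)\ge1\}\gg1 .
\]

Next apply \eqref{primes1} with $q=2$, $y=L^2$, and $\alpha=\frac13$. Together with \eqref{Bbound}, it shows that the error term in Lemma \ref{derivative} has mean square
\[
\ll\frac L{\log L}+L^{2/3}(\log L)^2=o(\mathcal V^2)
\]
on $\mathcal T$. This error is therefore at most $\frac12c_1\mathcal V$ outside a set of $\mu$-measure $o(1)$. By Lemmas \ref{derivative} and \ref{measure}, there is a set $E\subset\mathcal T$ with $\mu(E)\gg1$, each point of which is within $\delta$ of the ordinate of an isolated zero $\rho$ satisfying
\[
\pm\log|\zeta'(\rho)|\ge\tfrac12c_1\mathcal V .
\]

By \eqref{density}, the Lebesgue measure of $E$ is $\gg T^{1-\kappa}$. Since the zeros are symmetric about the real axis, there are $\gg T^{1-\kappa}$ such zeros with $0<\gamma\le TL+1$. Replacing $\kappa$ by $\kappa/2$ and $T$ by $T/(2\log T)$, we obtain the theorem.
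\end{proof}

\section{Proof of Theorem \ref{th2}}

We bound all three functions by sums over primes, and then take a high moment with respect to $\mu$.

\begin{proof}[Proof of Theorem \ref{th2}]
We begin with $I(t)$. Let $G(t)=\int_0^t\log|\zeta(\frac12+iu)|\,du$. As in \cite{BLM}, Cauchy's theorem gives
\[
G(t)=-\int_{1/2}^{3/2}\arg\zeta(\sigma+it)\,d\sigma+O(1)\qquad(t\ge3).
\]
Hence, by \eqref{sel2} and \eqref{sel3}, for $4\le x\le t^2$ we have
\begin{equation}\label{G}
G(t)=-\Im\sum_{p\le x^2}\frac{b_p}{p^{1/2+it}}+O\big(B(t)+\log\log x\big),
\end{equation}
where the numbers $0\le b_p\le1$ depend only on $p$ and $x$. Taking $x=\sqrt H$ and using the mean value theorem for Dirichlet polynomials, we get $\int_H^{2H}|G(t)|\,dt\ll H\log\log H$ for large $H$. On RH we have $I(t)\to0$ by \cite{BSY}, so integration by parts gives
\begin{equation}\label{IG}
I(t)=\frac{2G(t)}{\frac14+t^2}-4\int_t^\infty\frac{uG(u)}{(\frac14+u^2)^2}\,du\ll\frac{|G(t)|+\log\log t}{t^2}.
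\end{equation}

Let $F(t)$ be the maximum in the statement of the theorem. It is an even function. Suppose that $4\le x\le T$, and note that $\delta\Lambda_x(p)\le1$. By Lemma \ref{selberg}, \eqref{G}, and \eqref{IG}, there is an absolute constant $C_0\ge1$ such that
\[
F(t)\le C_0\Big(\frac L{\log x}+\log L+|P_1(t)|+|P_2(t)|+|P_3(t)|\Big)
\]
for almost all $t\in\mathcal T$. Here $P_1$, $P_2$, and $P_3$ come from \eqref{sel2}, $B(t)$, and \eqref{G}, respectively, and each has the form $\sum_{p\le x^2}b_pp^{-1/2-it}$ with $|b_p|\le1$. Choose $\log x=4C_0L/V$, so that $L^2\le x^2\le\exp(L^{9/10})$. If $F(t)\ge V$, then $|P_i(t)|\ge V/(6C_0)$ for some $i$.

Fix $\theta'$ with $\frac1{2-2\kappa}<\theta'<\theta$, and put
\[
y=L^{2\theta'},\qquad\alpha=\frac{1-\theta'}{2\theta'}<\frac12-\kappa,\qquad q=\frac L{4\log x}=\frac V{16C_0}.
\]
The primes $p\le y$ contribute $O(\sqrt y)$ to $P_i$, and \eqref{primes1} applies to the others. Since $\sqrt y=Ly^{-\alpha}=L^{\theta'}$, we obtain $\|P_i\|_q\ll L^{\theta'}$. Markov's inequality and \eqref{density} now give
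\[
\mu\{t:\ F(t)\ge V\}\le3\Big(\frac{O(L^{\theta'})}V\Big)^{q}+O(T^{\kappa-1/2}).
\]
For $L^\theta\le V\le L/\log L$, the right-hand side is at most $\exp(-cV\log V)$ with a suitable $c=c(\kappa,\theta)>0$.
\end{proof}

\section{Moments of the zeta-function over sumsets}

Heath-Brown \cite{HB} proved that a Dirichlet polynomial has its expected mean square over the differences of any sufficiently large set, up to a factor $T^\varepsilon$. For $\zeta(s)$ on RH, Littlewood's pointwise bound already replaces $T^\varepsilon$ by $\exp(O(\log T/\log\log T))$. Theorem \ref{th2} shows that averaging over a sumset saves a power of $\log T$ in this exponent. We write $|\mathcal A|$ for the Lebesgue measure of $\mathcal A$.

\begin{theorem}\label{sumset}
Assume RH. Fix $k>0$, and fix $\kappa$ and $\theta$ as in Theorem \ref{th2}. If $T$ is large and $\mathcal A,\mathcal B\subset[T,2T]$ are measurable sets with $|\mathcal A||\mathcal B|\ge T^{2-2\kappa}$, then
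\[
\frac1{|\mathcal A||\mathcal B|}\int_{\mathcal A}\int_{\mathcal B}\big|\zeta\big(\tfrac12+i(a+b)\big)\big|^{2k}\,db\,da\le\exp\big((\log T)^\theta\big).
\]
\end{theorem}

\begin{proof}
The left-hand side is $\int|\zeta(\frac12+it)|^{2k}\,d\mu$, where $\mu$ has the continuous density $w=(1_{\mathcal A}*1_{\mathcal B})/(|\mathcal A||\mathcal B|)$, supported in $[2T,4T]$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\frac1{2\pi}\int_{\mathbb R}|\widehat w(\xi)|\,d\xi\le(|\mathcal A||\mathcal B|)^{-1/2}\le T^{\kappa-1}.
\]
Fix a smooth, compactly supported function $\psi$ that equals $1/\Phi$ on $[2,4]$. Then \eqref{sparse} holds with $W(t)=Tw(t)\psi(t/T)$ and $\|\nu\|\ll T^\kappa$.

Choose $\kappa'>\kappa$ and $\theta'<\theta$ that satisfy the hypotheses of Theorem \ref{th2}. The measure $\mu$ is $\kappa'$-sparse for large $T$. Since $|\zeta(\frac12+it)|\le T^{o(1)}$ on its support, Theorem \ref{th2} gives
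\[
\int|\zeta(\tfrac12+it)|^{2k}\,d\mu\le\exp(2kL^{\theta'})+2k\int_{L^{\theta'}}^{L/\log L}e^{2kV-cV\log V}\,dV+T^{-c+o(1)}.
\]
The last two terms are $o(1)$, and $2kL^{\theta'}=o(L^\theta)$.
\end{proof}

\end{document}
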